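\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathcal{Z}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}

\title{\bf Collective tree spanners of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragan, Yan, and Lomonosov proved that every connected $n$-vertex chordal graph has $\log_2 n$ spanning trees such that each distance is preserved, up to an additive error of $2$, in one of the trees. It has been open whether a bounded number of trees suffices for some larger constant error. We show that it does not. We also give the first sublogarithmic upper bound. Together, these results show that the number of trees needed for error $c$ is $(\log n)^{(2+o(1))/c}$, where the $o(1)$ term tends to zero as first $n$ and then $c$ tend to infinity.
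\end{abstract}

\section{Introduction}

A system of collective tree spanners is a small family of spanning trees that jointly records the distances in a graph. Formally, spanning trees $T_1,\dots,T_k$ of a connected graph $G$ form a \defn{system of $k$ collective additive tree $c$-spanners} if, for all $u,v\in V(G)$,
\[
\min_{1\leq a\leq k}\dist_{T_a}(u,v)\leq \dist_G(u,v)+c.
\]
We call such a family a \defn{$(k,c)$-system}. Dragan, Yan, and Lomonosov~\cite{DYL} introduced these systems, partly because they reduce routing in a graph to routing in a few trees.

The natural place to look for small systems is among graphs that resemble trees. If the approximating tree need not be a subgraph, then one tree is always enough.

\begin{thm}[\cite{CDNRV,Kerr}]\label{thm:quasitree}
Every graph that is $(L,C)$-quasi-isometric to a tree is $(1,C')$-quasi-isometric to some tree, where $C'$ depends only on $L$ and $C$.
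\end{thm}

See~\cite{CV,PS} for recent results of this kind with other target graphs. The prototypes of tree-like graphs are the \defn{chordal} graphs, in which every induced cycle is a triangle. Brandst\"adt, Chepoi, and Dragan~\cite{BCD} showed that the distances in a connected chordal graph are within $2$ of those in a tree on the same vertex set. One may also insist on a subgraph, at the price of allowing cycles: Chepoi, Dragan, and Yan~\cite{CDY} obtained error $4$ with at most $2n-2$ edges. However, no constant error can be guaranteed with a single spanning tree (see~\cite{KLMPW}).

This makes chordal graphs a basic test case for collective spanners. Let $\mu_c(n)$ be the least $k$ such that every connected chordal graph on at most $n$ vertices has a $(k,c)$-system. Logarithms are to base $2$.

\begin{thm}[\cite{DYL}]\label{thm:DYL}
$\mu_1(n)=\Omega(\sqrt n)$ and $\mu_2(n)\leq\log n$.
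\end{thm}

To the best of our knowledge, the bound $\log n$ has not been improved asymptotically for any constant error. In the other direction, Corneil, Dragan, K\"ohler, and Xiang~\cite{CDKX} proved that $\mu_3(n)$ is unbounded. For outerplanar graphs and for weakly chordal graphs, they ruled out a bounded number of trees for every constant error. For chordal graphs, their work leaves the following question open for every $c\geq4$.

\begin{ques}\label{ques:main}
Are there constants $k$ and $c$ such that every connected chordal graph has a $(k,c)$-system?
\end{ques}

We answer Question~\ref{ques:main} in the negative.

\begin{thm}\label{thm:lower}
For all integers $k\geq2$ and $c\geq1$, there is a connected chordal graph with no $(k,c)$-system. Its number $n$ of vertices satisfies
\[
\log n=O\bigl(c^2\,k^{\lceil c/2\rceil}\log k\bigr).
\]
\end{thm}

The power of $k$ in this bound reflects a real phenomenon. Far fewer than $\log n$ trees suffice once a larger constant error is allowed.

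\begin{thm}\label{thm:upper}
For every integer $q\geq1$, every connected $n$-vertex chordal graph has a $(k,2q+4)$-system with
\[
k\leq (q+1)\,2^{q+7}\bigl\lceil(\log n+1)^{1/q}\bigr\rceil.
\]
\end{thm}

Thus, for every fixed $c\geq6$,
\begin{equation}\label{eq:both}
\Omega\Bigl(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1/\lceil c/2\rceil}\Bigr)
\leq \mu_c(n)\leq
O\Bigl((\log n)^{1/(\lfloor c/2\rfloor-2)}\Bigr).
\end{equation}
The lower bound holds for every $c\geq1$. In particular, the bound on $\mu_2(n)$ in Theorem~\ref{thm:DYL} is optimal up to a factor $O(\log\log n)$.

The proof of Theorem~\ref{thm:lower} is similar in spirit to an argument of Davies, Hatzel, and Hickingbotham~\cite{DHH}, who showed that reweighting edges cannot always make a quasi-isometry additive. They split each vertex into two adjacent copies, so that paths which cross between the copies and paths which do not make incompatible demands. A pigeonhole argument then gives a geodesic along which the same small error is repeated many times. We use a rooted gadget containing two adjacent vertices $x$ and $y$. A spanning tree can keep $x$ close to $y$, or keep both at the correct distance from the root, but it cannot do both. We then stack these gadgets so that the errors add up. Cut vertices play a role similar to that of large girth in~\cite{DHH}, and a potential function keeps track of the total error.

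The obstacle in chordal graphs is that adjacent vertices at equal distance from the root always have a common neighbour nearer to the root. So no fixed pair $x,y$ works, and we must choose the pair after seeing all $k$ trees. Each extra layer of the gadget costs a factor $k$ in the size of its cliques. Theorem~\ref{thm:upper} comes from reversing this argument: each extra layer lets the trees gain a factor of order $k$.

\subsection{Preliminaries}

Graphs are finite, simple, and unweighted. For a spanning tree $T$ of $G$, the \defn{excess} of a pair of vertices is
\[
\ex_T(u,v)=\dist_T(u,v)-\dist_G(u,v)\geq0.
\]
If every $(u,v)$-path in $G$ contains $w$, then $\ex_T(u,v)=\ex_T(u,w)+\ex_T(w,v)$. In a rooted forest, a \defn{root path} is a path from a root to one of its descendants, or the root alone.

A chordal graph stays chordal when a new vertex is joined to a clique. We use the following converse, which is given by lexicographic breadth-first search.

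\begin{thm}[\cite{RTL}]\label{thm:lexbfs}
Let $r$ be a vertex of a connected chordal graph $G$. Then $V(G)$ has a linear order in which the distance from $r$ is non-decreasing and the earlier neighbours of each vertex form a clique.
\end{thm}

\section{Proofs}

\subsection{The lower bound}

Let $B$ be a connected graph with a root $t$ and a set $X\subseteq V(B)\setminus\{t\}$ of \defn{ports}. We call $B$ a \defn{$(k,c)$-splitter} if, for any spanning trees $T_1,\dots,T_k$ of $B$, there are distinct $x,y\in X$ such that every $a\in\{1,\dots,k\}$ satisfies
\begin{equation}\label{eq:split}
\ex_{T_a}(x,y)>c\qquad\text{or}\qquad \ex_{T_a}(t,x)+\ex_{T_a}(t,y)\geq1.
\end{equation}

\begin{lem}\label{lem:stack}
Let $B$ be a $(k,c)$-splitter with port set $X$. Then there is a connected graph with no $(k,c)$-system that has at most $|V(B)|\cdot|X|^{k(c+1)+1}$ vertices, and each of whose blocks is isomorphic to a block of $B$.
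\end{lem}

\begin{proof}
Let $G_0$ consist of a root alone. To obtain $G_{d+1}$, take $B$ and, for each port $x$, a new copy $G^x$ of $G_d$ whose root is identified with $x$. The root of $G_{d+1}$ is $t$. Since $|X|\geq2$, we have
\[
|V(G_d)|=1+(|V(B)|-1)\sum_{i=0}^{d-1}|X|^i\leq|V(B)|\cdot|X|^d.
\]
We show by induction on $d$ that, if $T_1,\dots,T_k$ is a $(k,c)$-system of $G_d$, then some vertex $u$ satisfies
\begin{equation}\label{eq:potential}
\sum_{a=1}^k\min\{\ex_{T_a}(t,u),\,c+1\}\geq d,
\end{equation}
where $t$ is the root. The left side is at most $k(c+1)$, so the lemma follows by taking $d=k(c+1)+1$.

The case $d=0$ is trivial. Consider a $(k,c)$-system of $G_{d+1}$. No path between two vertices of $B$ leaves $B$, and the same holds for each $G^x$. So the trees restrict to spanning trees of $B$ and to a $(k,c)$-system of each $G^x$, with unchanged excesses. Let $x,y$ be ports that satisfy~\eqref{eq:split} for every $a$. By induction, there are vertices $u\in V(G^x)$ and $v\in V(G^y)$ that satisfy~\eqref{eq:potential} with respect to the roots $x$ and $y$, respectively.

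Some tree $T$ in the system has
\[
c\geq\ex_T(u,v)=\ex_T(u,x)+\ex_T(x,y)+\ex_T(y,v).
\]
Hence each of the three terms is at most $c$. By~\eqref{eq:split} and symmetry, we may assume that $\ex_T(t,x)\geq1$. For every $a$, we have
\[
\ex_{T_a}(t,u)=\ex_{T_a}(t,x)+\ex_{T_a}(x,u).
\]
So no term of the sum for $u$ decreases when the root changes from $x$ to $t$. The term for $T$ increases by at least $1$, because $\ex_T(x,u)\leq c$. This proves~\eqref{eq:potential} for $d+1$.
\end{proof}

It remains to find a chordal splitter.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $J=\lceil c/2\rceil+1$, so that $J\geq2$ and $2J-1>c$. Put
\[
m_i=k^{J-i}+1\quad(2\leq i\leq J),\qquad\qquad m_1=(k+1)^{m_2-1}.
\]
We build a graph $B$ in levels $0,\dots,J$. Along the way we designate certain cliques of size $m_i$ in level $i$ as \defn{$i$-cliques}. Level $0$ is the root $t$. Level $1$ is a single $1$-clique, all of whose vertices are adjacent to $t$.

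Suppose that level $i$ has been built, where $1\leq i<J$. For each $i$-clique $K$, take a new rooted tree $R_K$ in which every root-to-leaf path has $m_{i+1}$ nodes. Each node $z$ carries a label $S(z)\subseteq K$, and the root has label $K$. The children of a non-leaf node $z$ are specified as follows.
\begin{itemize}
\item If $i=1$, partition $S(z)$ into $k+1$ sets of equal size, and give $z$ one child labelled by each set.
\item If $i\geq2$, give $z$ one child labelled by each subset of $S(z)$ of size $|S(z)|-k$.
\end{itemize}
These rules are well defined and the leaves have labels of size $1$, since $m_1=(k+1)^{m_2-1}$ and $m_i=k(m_{i+1}-1)+1$ for $i\geq2$. In both cases:
\begin{equation}\label{eq:avoid}
\begin{gathered}
\text{for every non-leaf node $z$ and every set $W$ with $|W|\leq k$,}\\
\text{some child of $z$ has a label disjoint from $W$.}
\end{gathered}
\end{equation}
The nodes of all the trees $R_K$ are the vertices of level $i+1$. Join each node $z$ to every vertex of $S(z)$ and to each of its proper ancestors in $R_K$. The $(i+1)$-cliques are the node sets of the root-to-leaf paths in the trees $R_K$. Finally, the ports of $B$ are the vertices of level $J$.

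\begin{claim}\label{claim:chordal}
The graph $B$ is chordal, and level $i$ is the set of vertices at distance $i$ from $t$.
\end{claim}

\begin{proof}
Add the vertices level by level, and add the nodes of each $R_K$ from the root downwards. The label of a node is contained in $K$ and in the label of each of its ancestors. So each new vertex is joined to a clique, and $B$ is chordal. Every edge has its ends in the same level or in consecutive levels, and every vertex other than $t$ has a neighbour in the preceding level. This gives the second statement.
\end{proof}

\begin{claim}\label{claim:splitter}
The graph $B$ is a $(k,c)$-splitter.
\end{claim}

\begin{proof}
Let $T_1,\dots,T_k$ be spanning trees of $B$, rooted at $t$. Write $p_a(z)$ for the parent of $z$ in $T_a$. We choose an $i$-clique $K_i$ for each $i$, starting with the unique $1$-clique.

Given $K_i$ with $i<J$, walk down $R_{K_i}$ from its root. At a non-leaf node $z$, use~\eqref{eq:avoid} to move to a child whose label contains none of $p_1(z),\dots,p_k(z)$. Let $K_{i+1}$ be the set of visited nodes. Labels shrink along the walk, so
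\begin{equation}\label{eq:distinct}
p_a(z)\notin S(z')\quad\text{for every $a$, whenever $z$ is visited before $z'$.}
\end{equation}

The clique $K_J$ consists of two adjacent ports $x$ and $y$. Fix $a$, and suppose that $\ex_{T_a}(t,x)=\ex_{T_a}(t,y)=0$. By Claim~\ref{claim:chordal}, the paths in $T_a$ from $x$ and $y$ to $t$ each contain exactly one vertex of every level. Denote their vertices in level $i$ by $x_i$ and $y_i$.

We show by downward induction that $x_i$ and $y_i$ are distinct vertices of $K_i$ for $1\leq i\leq J$. This is true for $i=J$. Suppose that it is true for $i+1$. The neighbours in level $i$ of a node $z\in K_{i+1}$ are exactly the vertices of $S(z)$. Therefore
\[
x_i=p_a(x_{i+1})\in S(x_{i+1})\subseteq K_i
\quad\text{and}\quad
y_i=p_a(y_{i+1})\in S(y_{i+1})\subseteq K_i.
\]
One of $x_{i+1},y_{i+1}$ was visited before the other, so~\eqref{eq:distinct} gives $x_i\neq y_i$.

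Thus the two paths meet only at $t$, and $\ex_{T_a}(x,y)=2J-1>c$. This verifies~\eqref{eq:split}.
\end{proof}

By Claims~\ref{claim:chordal} and~\ref{claim:splitter}, Lemma~\ref{lem:stack} gives a connected graph $G$ with no $(k,c)$-system. Every block of $G$ is chordal, so $G$ is chordal.

We finish by counting vertices. If $K$ is the $1$-clique, then $R_K$ has $m_1$ leaves. If $K$ is an $i$-clique with $i\geq2$, then a root-to-leaf path in $R_K$ is determined by an order in which the elements of $K$ are removed from the labels. So $R_K$ has at most $m_i^{m_i}$ leaves. Hence, for each $i$, the number of $i$-cliques is at most
\[
\Lambda=m_1\prod_{i=2}^{J-1}m_i^{m_i}.
\]
As $k\geq2$, we have $m_2+\dots+m_J\leq4k^{J-2}$ and $\log m_2\leq J\log k$. It follows that $\log\Lambda=O(c\,k^{J-2}\log k)$. Every vertex other than $t$ lies in some $i$-clique, so $|V(B)|\leq1+m_1+4k^{J-2}\Lambda$. Consequently,
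\[
\log|V(G)|\leq\bigl(k(c+1)+2\bigr)\log|V(B)|=O\bigl(c^2k^{J-1}\log k\bigr),
\]
and $J-1=\lceil c/2\rceil$.
\end{proof}

\subsection{The upper bound}

All of our trees will be breadth-first search trees with a common root. We arrange that, for every clique in a layer, one of the trees sends the whole clique to a single ancestor within $q+1$ steps.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be a connected $n$-vertex chordal graph. Fix $r\in V(G)$ and an order as in Theorem~\ref{thm:lexbfs}. Write $\lambda(v)=\dist_G(r,v)$ and $L_i=\{v:\lambda(v)=i\}$, and let $G_{\geq i}$ be the subgraph induced by $L_i\cup L_{i+1}\cup\cdots$. For $x\in L_i$ with $i\geq1$, let $U(x)$ be the set of neighbours of $x$ in $L_{i-1}$. This set is a non-empty clique, because all its vertices precede $x$.

The first claim collects standard facts about such layerings (compare~\cite{BCD,CDY}).

\begin{claim}\label{claim:layers}
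Let $i\geq1$.
\begin{enumerate}[(a)]
\item For each component $C$ of $G_{\geq i}$, the vertices of $L_{i-1}$ with a neighbour in $C$ form a clique.
\item There is a rooted forest $F_i$ with vertex set $L_i$ such that every clique in $L_i$ is contained in a root path, and $U(x)\subseteq U(y)$ whenever $y$ is an ancestor of $x$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that two distinct non-adjacent vertices of $L_{i-1}$ both have neighbours in $C$. Then $i\geq2$. Join them by a shortest path with interior in $C$, and by a shortest path with interior in $L_0\cup\dots\cup L_{i-2}$. The union is an induced cycle of length at least $4$, a contradiction. This proves (a).

For (b), let the parent of $x$ in $F_i$ be the last of its earlier neighbours in $L_i$. If there is no such neighbour, then $x$ is a root. Suppose that $x$ has parent $y$. The earlier neighbours of $x$ form a clique, so $U(x)\subseteq U(y)$, and every other earlier neighbour of $x$ in $L_i$ is an earlier neighbour of $y$. By induction, all earlier neighbours of $x$ in $L_i$ are ancestors of $x$. Hence a clique in $L_i$ lies on the root path ending at its last vertex.
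\end{proof}

Put
\[
b=\bigl\lceil(\log n+1)^{1/q}\bigr\rceil,\qquad h_j=2^{q-j+8}\,b\quad(1\leq j\leq q).
\]
We will choose maps $p_a\colon V(G)\setminus\{r\}\to V(G)$ with $p_a(x)\in U(x)$, one for each \defn{index} $a\in\{1,\dots,h_1\}$. Each such map is the parent function of a spanning tree in which every vertex $v$ has depth $\lambda(v)$. Any value $p_a(x)$ that is not specified below is chosen arbitrarily from $U(x)$.

Suppose that the maps have been defined on $L_{i-j+1},\dots,L_i$. A set $Z\subseteq L_i$ is a \defn{$(j,h)$-bundle} if, for at least $h$ indices $a$, the $j$-fold iterate $p_a^j$ is constant on $Z$. Subsets of $(j,h)$-bundles are $(j,h)$-bundles. We say that $L_i$ is \defn{$(j,h,m)$-good} if every clique in $L_i$ can be partitioned into at most $m$ sets that are $(j,h)$-bundles.

The next claim uses the heavy path decomposition of Sleator and Tarjan~\cite{ST}.

\begin{claim}\label{claim:first}
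For every $i\geq1$, the maps can be defined on $L_i$ so that $L_i$ is $(1,h_1,\log n+1)$-good.
\end{claim}

\begin{proof}
For each non-leaf vertex of $F_i$, mark the edge to one child with the most descendants. The marked edges partition $L_i$ into downward paths, some of which may be single vertices. The size of the subtree at least halves across an unmarked edge. So every root path meets at most $\log n+1$ of these paths.

For each path $P$ of the partition, choose $w\in U(z)$, where $z$ is the lowest vertex of $P$. By Claim~\ref{claim:layers}(b), we may set $p_a(x)=w$ for all $x\in V(P)$ and all $a$. Then $V(P)$ is a $(1,h_1)$-bundle. The claim follows because every clique lies on a root path.
\end{proof}

The main step reduces the number of bundles by a factor of order $h$, while giving up only half of the indices.

\begin{claim}\label{claim:middle}
Suppose that $L_{i-1}$ is $(j,h,m)$-good, where $h\geq256$ is even. Then the maps can be defined on $L_i$ so that $L_i$ is $(j+1,\,h/2,\,2m/h+h/8)$-good.
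\end{claim}

\begin{proof}
We treat each tree of $F_i$ separately. Let $\rho$ be its root, and partition the clique $U(\rho)$ into at most $m$ sets that are $(j,h)$-bundles. For a vertex $x$ of this tree, let $\ZZ(x)$ be the family of parts that meet $U(x)$. This family is non-empty, and it can only shrink as $x$ moves down the tree.

A \defn{plan made at $y$} is a list of $h$ pairs $(a,Z)$ such that:
\begin{itemize}
\item the $h$ indices $a$ are distinct;
\item for each pair $(a,Z)$, we have $Z\in\ZZ(y)$ and $p_a^j$ is constant on $Z$;
\item each part occurs in at most $\lceil h/|\ZZ(y)|\rceil$ pairs.
\end{itemize}
A plan can be made at every $y$. Indeed, list $h$ parts by cycling through $\ZZ(y)$, and choose their indices one at a time. Each part admits at least $h$ indices, so an unused one is always available.

A pair $(a,Z)$ is \defn{alive at $x$} if $Z\in\ZZ(x)$. We assign plans to vertices from the root downwards. The root makes a plan. Any other vertex $x$ keeps the plan of its parent in $F_i$ if at least $h/2$ of its pairs are alive at $x$, and otherwise makes a new plan. For each pair $(a,Z)$ in the plan of $x$ that is alive at $x$, choose $p_a(x)\in Z\cap U(x)$.

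Consider a root path, and let $y_1,\dots,y_g$ be the vertices on it that make plans, in order. They divide the path into $g$ segments, each using one plan. At least $h/2$ pairs are alive at the lowest vertex of a segment, and these pairs are alive throughout the segment. For each such pair $(a,Z)$, the map $p_a$ sends the segment into $Z$, so $p_a^{j+1}$ is constant on the segment. Hence every segment is a $(j+1,h/2)$-bundle.

It remains to bound $g$. Write $s_e=|\ZZ(y_e)|$. For $e<g$, more than $h/2$ pairs of the plan made at $y_e$ are not alive at $y_{e+1}$.
\begin{itemize}
\item If $s_e\geq h$, then each part occurs at most once in this plan, so $s_{e+1}<s_e-h/2$.
\item If $s_e<h$, then each part occurs at most $2h/s_e$ times, so $s_{e+1}<3s_e/4$.
\end{itemize}
Since $1\leq s_e\leq m$, at most $2m/h$ values of $e$ have $s_e\geq h$, and at most $1+\log_{4/3}h$ have $s_e<h$. For $h\geq256$, we have $1+\log_{4/3}h\leq h/8$. Thus $g\leq2m/h+h/8$. Every clique in $L_i$ lies on a root path, so the claim follows.
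\end{proof}

\begin{claim}\label{claim:last}
Suppose that $L_{i-1}$ is $(j,h,h)$-good. Then the maps can be defined on $L_i$ so that every clique in $L_i$ is a $(j+1,1)$-bundle.
\end{claim}

\begin{proof}
For each tree of $F_i$, with root $\rho$, partition $U(\rho)$ into at most $h$ sets that are $(j,h)$-bundles. Greedily assign distinct indices $a(Z)$ to the parts $Z$, so that $p_{a(Z)}^j$ is constant on $Z$. For each vertex $x$ of this tree and each part $Z$ that meets $U(x)$, choose $p_{a(Z)}(x)\in Z\cap U(x)$.

Now consider a root path ending at $x$, and a part $Z$ that meets $U(x)$. Then $Z$ meets $U(y)$ for every $y$ on the path. So $p_{a(Z)}$ sends the whole path into $Z$, and $p_{a(Z)}^{j+1}$ is constant on it.
\end{proof}

A \defn{band} is a sequence of $q+1$ layers $L_{i+1},\dots,L_{i+q+1}$, where $i\geq0$.

\begin{claim}\label{claim:band}
The maps can be defined on any band so that every clique in its last layer is a $(q+1,1)$-bundle.
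\end{claim}

\begin{proof}
We make $L_{i+j}$ a $(j,h_j,h_jb^{q-j})$-good layer for $j=1,\dots,q$ in turn. For $j=1$, use Claim~\ref{claim:first} and the inequalities $\log n+1\leq b^q\leq h_1b^{q-1}$. To pass from $j$ to $j+1\leq q$, use Claim~\ref{claim:middle}. Here $h_j/2=h_{j+1}\geq256b$, and the resulting number of bundles is at most
\[
2b^{q-j}+\frac{h_j}{8}=2b\cdot b^{q-j-1}+\frac{h_{j+1}}4\leq h_{j+1}b^{q-j-1}.
\]
Thus $L_{i+q}$ is $(q,h_q,h_q)$-good, and we finish with Claim~\ref{claim:last}.
\end{proof}

For each residue class modulo $q+1$, the bands $L_{i+1},\dots,L_{i+q+1}$ with $i$ in that class are pairwise disjoint. Apply Claim~\ref{claim:band} to all of them, and define the maps arbitrarily on the remaining layers. This gives $h_1$ spanning trees for each class, and $(q+1)2^{q+7}b$ trees in total.

Let $u,v\in V(G)$. Let $\ell$ be the largest integer such that $u$ and $v$ belong to the same component $C$ of $G_{\geq\ell}$. Every $(u,v)$-path contains a vertex $w$ with $\lambda(w)\leq\ell$, so
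\[
\dist_G(u,v)\geq\lambda(u)+\lambda(v)-2\ell.
\]
It therefore suffices to find a tree in which $u$ and $v$ have a common ancestor of depth at least $\ell-q-2$.

If $\ell\leq q+2$, then $r$ is such an ancestor in every tree. Otherwise, let $K$ be the set of vertices of $L_{\ell-1}$ with a neighbour in $C$. By Claim~\ref{claim:layers}(a), $K$ is a clique. In each of our trees, the paths from $u$ and $v$ towards $r$ stay in $C$ until they leave $L_\ell$, so their vertices in $L_{\ell-1}$ belong to $K$. For one residue class, $L_{\ell-1}$ is the last layer of a band. By Claim~\ref{claim:band}, one of the maps $p_a$ for this class has $p_a^{q+1}$ constant on $K$. In the corresponding tree, $u$ and $v$ have a common ancestor in $L_{\ell-q-2}$, as required.
\end{proof}

\section{Conclusion}

Lemma~\ref{lem:stack} also gives optimal bounds for the two other classes mentioned in the introduction. A graph is \defn{weakly chordal} if neither it nor its complement has an induced cycle of length at least $5$.

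\begin{cor}\label{cor:ladder}
For all integers $k,c\geq1$, there is a connected, outerplanar, weakly chordal graph with at most $(c+4)2^{k(c+1)+1}$ vertices that has no $(k,c)$-system.
\end{cor}

\begin{proof}
Let $J=\lceil c/2\rceil+1$. Form $B$ from two paths $(t,x_1,\dots,x_J)$ and $(t,y_1,\dots,y_J)$ that share only $t$, by adding the edges $x_iy_i$ for $1\leq i\leq J$. The ports are $x_J$ and $y_J$. The two paths are the only shortest paths from $t$ to the ports, and a spanning tree containing both has excess $2J-1>c$ on the pair of ports. So $B$ is a $(k,c)$-splitter with $2J+1\leq c+4$ vertices.

The graph $B$ is outerplanar and has no induced cycle of length at least $5$. It has only one triangle, whereas the complement of a cycle of length at least $6$ has two or more. As the $5$-cycle is self-complementary, $B$ is weakly chordal. Both properties hold for a graph whenever they hold for its blocks, so Lemma~\ref{lem:stack} applies.
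\end{proof}

Outerplanar graphs have $(O(\log n),0)$-systems~\cite{GKR}, and graphs with no induced cycle of length at least $5$ have $(\log n,4)$-systems~\cite{DYL}. Hence, for every fixed $c\geq4$, the number of trees needed in each of these two classes is $\Theta(\log n)$. This sharpens the unboundedness results of~\cite{CDKX}. Comparing with~\eqref{eq:both}, we see that forbidding induced $4$-cycles lowers the exponent of $\log n$ from $1$ to about $2/c$.

Our bounds do not determine this exponent exactly for any fixed $c\geq3$. They also leave a gap when the number of trees is fixed. By Theorem~\ref{thm:lower}, a bounded number of trees must incur error $\Omega(\log\log n)$ on some $n$-vertex chordal graphs. By Theorem~\ref{thm:upper}, error $O(\sqrt{\log\log n})$ can be achieved with $2^{O(\sqrt{\log\log n})}$ trees.

\begin{ques}
Is there a constant $k$ such that every connected $n$-vertex chordal graph has a $(k,O(\log\log n))$-system?
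\end{ques}

\end{document}
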